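\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{sublemma}{}[theorem]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\ba}{\backslash}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Del}{Del}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\rank}{rank}
\newcommand{\cocl}{\cl^*}
\newenvironment{slproof}{\begin{proof}[Subproof]}{\end{proof}}
\setenumerate{label=\rm(\roman*)}

\begin{document}

\title[$N$-detachable sets: arrays of spikes]{$N$-detachable sets in $3$-connected matroids: arrays of spikes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$3$-connected, splitter theorem, detachable set, spike}
\subjclass{05B35}

\begin{abstract}
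Suppose that $N$ is a $3$-connected minor, with at least four elements, of a $3$-connected matroid $M$. A set is \emph{$N$-detachable} if each of its subsets can be deleted, or each can be contracted, without losing $3$-connectivity or the minor $N$. Brettell, Whittle, and Williams found the obstructions to $N$-detachable pairs. We find the obstructions to $N$-detachable sets of any size $k$, up to $O(k)$ elements. Under their hypothesis on triangles and triads, if there is no such set, then all but $O(k)$ elements of $E(M)-E(N)$ lie in an array of spikes with at most $k-1$ rows and $k-1$ columns. Consequently, a $4$-connected matroid with $n$ more elements than $N$ has an $N$-detachable set of size at least $\sqrt{n/2}-O(1)$, and this is sharp up to the additive constant. With no hypothesis on triangles and triads, and no $\Delta$-$Y$ exchange, we characterise the largest size of an $N$-detachable set up to a constant factor.
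\end{abstract}

\maketitle

\section{Introduction}

Suppose that $N$ is a $3$-connected minor of a $3$-connected matroid $M$, where $|E(N)| \ge 4$. Call $X \subseteq E(M)$ \emph{$N$-detachable} if either
\begin{enumerate}[label=\rm(\alph*)]
\item for every $X' \subseteq X$, the matroid $M \ba X'$ is $3$-connected and has $N$ as a minor; or
\item for every $X' \subseteq X$, the matroid $M / X'$ is $3$-connected and has $N$ as a minor.
\end{enumerate}
This paper determines what can prevent $M$ from having an $N$-detachable set of a given size $k$. Minors are labelled throughout, so it is $N$ itself that must be retained. The structural conclusions therefore also hold, for every copy of $N$ in $M$, when one asks only to retain an isomorphic copy.

Brettell, Whittle, and Williams~\cite{paper1,paper2,paper3} treated the case $k=2$, with minors taken up to isomorphism. They call a triangle or triad \emph{$N$-grounded} if removing two of its elements, in any way, destroys every copy of $N$. Assume that all triangles and triads are $N$-grounded and that there is no $N$-detachable pair. The main theorem of \cite{paper2} produces one of five particular $3$-separators from a suitable cyclic $3$-separation of a single-element deletion of $M$. It is used in \cite{paper3} to show that, when $|E(M)|-|E(N)| \ge 10$, a single spike-like $3$-separator contains all but at most one element of $E(M)-E(N)$. Other triangles and triads are handled there by allowing a $\Delta$-$Y$ or $Y$-$\Delta$ exchange. Brettell, Semple, and Toft~\cite{bst} later dispensed with the exchange, for pairs and with no minor to retain. For larger numbers of elements, Costalonga~\cite{costalonga} found many elements or lines that can be contracted separately, up to simplification, and Geelen and van Zwam~\cite{gvz} removed many elements from a matroid of large branch width by a mixture of deletions and contractions.

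We say that $M$ is \emph{weakly $N$-grounded} if $N$ is not a minor of $M/e$ for any $e$ in a triangle, nor of $M \ba e$ for any $e$ in a triad. This holds whenever all triangles and triads are $N$-grounded \cite[Lemma~3.1]{paper1}. Let $k \ge 2$ and $n=|E(M)|-|E(N)|$, and suppose that $M$ has no $N$-detachable set of size $k$. We prove the following, where the structures are defined in Section~\ref{secarrays}.
\begin{enumerate}
\item If $M$ is weakly $N$-grounded, then a \emph{spike array} with at most $k-1$ rows and at most $k-1$ columns covers all but at most $850(k-1)$ elements of $E(M)-E(N)$. This is our main result, Theorem~\ref{main}.
\item If, in addition, $M$ has no spike-like $3$-separator, then $n \le 4(k-1)^2+850(k-1)$. If $M$ is $4$-connected, then $n \le 2(k-1)^2+850(k-1)$. Both leading terms are best possible (Corollary~\ref{quadratic}).
\item For arbitrary $M$, all but $O(k)$ elements of $E(M)-E(N)$ lie in a triangle or one of $O(k)$ \emph{echidnas}, and also in a triad or one of $O(k)$ \emph{coechidnas}. Conversely, this forces every $N$-detachable set to have size $O(k)$ (Theorem~\ref{general}).
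\end{enumerate}
For $k=2$, the array in (i) is a single spike, and we recover the structure found in \cite{paper3} with a larger number of exceptional elements. The exact analysis of small $3$-separators in \cite{paper2,paper3} is neither used nor superseded here. What is gained is the extension to every $k$, in which as many as $(k-1)^2$ interlocking spikes appear, together with (iii), which is new even for pairs. We have not optimised the constants in the linear terms.

In Section~\ref{secears}, we remove $O(k)$ elements from $M$ and add $O(k)$ elements to $N$ so that the two resulting matroids differ only by fans, which we call ears. We then return to $M$, treating the ears with four elements in Section~\ref{secshort} and the longer ears in Section~\ref{seclong}. The three results above are stated formally and deduced in Section~\ref{secend}.

\section{Spike arrays}
\label{secarrays}

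We write $[q]=\{1,\dotsc,q\}$, and $\lambda$ denotes the connectivity function. The first structure below is the $2$-echidna of Brettell, Campbell, Chun, Grace, and Whittle~\cite{spikes}.

\begin{definition}
An \emph{echidna} of a matroid $M$ is a collection of pairwise disjoint $2$-element subsets of $E(M)$, called \emph{legs}, such that the union of any two distinct legs is a circuit. A \emph{coechidna} of $M$ is an echidna of $M^*$. A collection of legs \emph{covers} the elements in its union.
\end{definition}

\begin{definition}
A \emph{spike array} of $M$ is a possibly empty collection of pairwise disjoint legs, together with a partition of the collection into echidnas, called \emph{rows}, and a partition of the collection into coechidnas, called \emph{columns}.
\end{definition}

In these terms, a \emph{spike-like $3$-separator} \cite{paper2} is a set $P$ with $\lambda(P)=2$ that is the union of at least three legs forming both an echidna and a coechidna.

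Any two elements covered by a coechidna with at least two legs lie in a common $4$-element cocircuit, so their deletion leaves a matroid that is not cosimple. Thus the columns of an array restrict deletion, and its rows restrict contraction. The next lemma supplies the extremal examples.

\begin{lemma}
\label{example}
For all integers $q \ge 5$ and $\ell \ge 1$, there is a $3$-connected matroid $M_{q,\ell}$ with $2\ell q^2$ elements such that
\begin{enumerate}
\item the ground set is covered by a spike array with $q$ rows and $q$ columns, in which each row shares $\ell$ legs with each column;
\item the circuits of size at most four are the unions of two legs in a row, and the cocircuits of size at most four are the unions of two legs in a column; and
\item if $\ell=1$, then the matroid is $4$-connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda=[q]\times[q]\times[\ell]$, and let $\rho(u)$ and $\gamma(u)$ be the first and second coordinates of $u \in \Lambda$. Let $\Omega$ be the $q \times q$ Cauchy matrix with entries $1/(i+j)$, so all its square submatrices are non-singular. Obtain the real $\Lambda\times\Lambda$ matrix $A$ by adding the identity matrix $I$ to the matrix whose $(u,v)$-entry is $\Omega_{\gamma(u),\rho(v)}$. Let $M_{q,\ell}$ be represented by $[I \,|\, A]$, where $c_u$ and $b_u$ label the $u$th columns of $I$ and $A$ respectively. Place the leg $\{b_u,c_u\}$ in row $\rho(u)$ and column $\gamma(u)$.

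Consider a linear combination $\sum_u(\alpha_uc_u+\beta_ub_u)$, and put $\sigma_i=\sum_{\rho(v)=i}\beta_v$. The combination vanishes exactly when
\[\alpha_u+\beta_u=-(\Omega\sigma)_{\gamma(u)} \quad\text{for all } u \in \Lambda.\]
If this holds with $\sigma \neq 0$, then the support meets every leg of some column, so it has size at least five. If $\sigma=0$, the condition is that $\alpha=-\beta$. The description of the small circuits follows. The dual is represented by $[A^T \,|\, I]$, which has the same form with rows and columns interchanged. This proves (i) and (ii).

By (ii), each set $X$ with $|X| \le 3$ has $\lambda(X)=|X|$. It now suffices to exclude a partition $(X,Y)$ with $\lambda(X)<j$ and $|X|,|Y| \ge j$, where $j=2$, or $j=3$ and $\ell=1$. Both sides of such a partition have more than $j$ elements. Choose one that splits as few legs as possible. Four split legs in one row would give independent $4$-element subsets of $X$ and of $Y$ whose union has rank at most five, forcing $\lambda(X) \ge 3$. So each row has an unsplit leg. A split leg therefore lies in the closure of one side, and moving one element contradicts the choice of $(X,Y)$.

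Hence $X$ and $Y$ are the unions of the legs indexed by complementary non-empty sets $S$ and $T$, and
\begin{align*}
\lambda(X)&=\rank A[S,T]+\rank A[T,S]\\
&=\min\{|\gamma(S)|,|\rho(T)|\}+\min\{|\gamma(T)|,|\rho(S)|\} \ge 2.
\end{align*}
So $j=3$ and $\ell=1$. We may assume that $|T| \ge q^2/2>q$, and then $|\rho(T)|,|\gamma(T)| \ge 2$. Thus $|\gamma(S)|=|\rho(S)|=1$, so $|X|=2$; a contradiction.
\end{proof}

\section{Preliminaries}

Undefined terms are as in Oxley~\cite{oxbook}. We write $H' \preceq H$ if $H'=H/C\ba D$ for some disjoint sets $C$ and $D$. From now on, $N$ is always a $3$-connected matroid with at least four elements, so it is simple and cosimple.

We use the following facts, and their duals, without reference. A circuit and a cocircuit never share exactly one element (\emph{orthogonality}). If $H' \preceq H$, then a cocircuit of $H$ contained in $E(H')$ is a union of cocircuits of $H'$, and $\lambda_{H'}(X \cap E(H')) \le \lambda_H(X)$ for all $X$. If $Q$ is a cocircuit of $H$, then $Q-D$ is a union of cocircuits of $H \ba D$; moreover, each cocircuit of $H\ba D$ has the form $Q-D$. For $e \notin X$, the difference $\lambda(X \cup e)-\lambda(X)$ is $1$, $0$, or $-1$ according as $e$ lies in neither, exactly one, or both of $\cl(X)$ and $\cocl(X)$.

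A \emph{$j$-separation} is a partition $(A,B)$ of the ground set with $\lambda(A)<j$ and $|A|,|B| \ge j$. In a simple and cosimple matroid, every set of size at most two has connectivity equal to its size. This gives the first lemma below. The second follows by iterating \cite[Proposition~8.2.7]{oxbook}.

\begin{lemma}
\label{move}
Let $H$ be simple and cosimple. If $H$ is not $3$-connected, then it has a $2$-separation. If $(A,B)$ is a $2$-separation and $e \in B$ lies in $\cl(A)$ or $\cocl(A)$, then $(A \cup e,B-e)$ is a $2$-separation.
\end{lemma}

\begin{lemma}
\label{spanning}
Let $D$ be coindependent in $H$, where $H \ba D$ is $3$-connected with at least four elements. Then $H$ is $3$-connected if and only if it is simple.
\end{lemma}

We need three classical results. For the two on labelled minors, see also \cite[Section~12.3]{oxbook}.

\begin{lemma}[Tutte's Triangle Lemma~\cite{tutte}]
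Let $H$ be a $3$-connected matroid with at least four elements, and let $e$ and $e'$ be distinct elements of a triangle $T$. If neither $H \ba e$ nor $H \ba e'$ is $3$-connected, then some triad contains $e$ and exactly one other element of $T$.
\end{lemma}

\begin{theorem}[Truemper~\cite{truemper}]
\label{truemper}
If $N$ is a proper minor of a $3$-connected matroid $H$, then there is a $3$-connected matroid $N_1$ with $N \preceq N_1 \preceq H$ and $1 \le |E(N_1)-E(N)| \le 3$.
\end{theorem}

\begin{theorem}[Bixby and Coullard~\cite{bc}]
\label{bc}
If $N$ is a minor of a $3$-connected matroid $H$, and $e \in E(H)$, then there is a $3$-connected matroid $N_1$ with $N \preceq N_1 \preceq H$, $e \in E(N_1)$, and $|E(N_1)-E(N)| \le 4$.
\end{theorem}

\begin{lemma}
\label{retain}
Let $N \preceq H$ and $e \in E(H)-E(N)$. Then $N \preceq H \ba e$ if either
\begin{enumerate}
\item $e$ is a loop or is in a parallel pair; or
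\item there is a triangle $\{e,f,g\}$ that avoids $E(N)$, and $\{f,g\}$ is contained in a $3$-element union of cocircuits.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), we may assume that $N \preceq H/e$. If $e$ is a loop, then $H/e=H\ba e$. If $e$ is parallel to $f$, then $f$ is a loop of $H/e$, so $N \preceq H/e\ba f=H/f\ba e$.

For (ii), if $N \preceq H \ba f$, then $N \preceq H \ba f/g$ by the dual of (i). So $N$ is a minor of $H/f$ or $H/g$. In each of these, $e$ is in a parallel pair.
\end{proof}

Let $H$ be $3$-connected with $N \preceq H$. A \emph{deletion set} of $H$ is a coindependent set $D$ such that $H \ba D$ is $3$-connected and $N \preceq H \ba D$. \emph{Contraction sets} are defined dually. By Lemma~\ref{spanning}, subsets of deletion sets are deletion sets. On the other hand, deleting all but one element of a cocircuit leaves a coloop. So the $N$-detachable sets are precisely the deletion sets and the contraction sets.

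Let $\delta_N(H)$ and $\delta^*_N(H)$ be the largest sizes of a deletion set and a contraction set respectively. Let $\Del(H)$ and $\Con(H)$ consist of the elements $e$ for which $\{e\}$ is a deletion set and a contraction set respectively. We call the elements of $\Del(H) \cup \Con(H)$ \emph{$N$-removable}.

\begin{lemma}
\label{stable}
If $D$ is a deletion set of $H$, then
\[\delta_N(H \ba D) \le \delta_N(H)-|D| \quad\text{and}\quad \delta^*_N(H \ba D) \le \delta^*_N(H)+2|D|.\]
\end{lemma}

\begin{proof}
The union of $D$ and a deletion set of $H \ba D$ is a deletion set of $H$, which gives the first inequality. For the second, we may assume by induction that $D=\{d\}$. Let $C$ be a contraction set of $H \ba d$. By Lemma~\ref{spanning}, a set $C' \subseteq C$ is a contraction set of $H$ provided that $d$ is neither a loop nor in a parallel pair in $H/C'$. We find such a set with $|C-C'| \le 2$. Assume that $C$ itself is not one.

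Suppose that $d \in \cl(C)$. The unique circuit in $C \cup d$ contains distinct $c_1,c_2 \in C$. Let $C'=C-\{c_1,c_2\}$. Then $\{d,c_1,c_2\}$ is a triangle of $H/C'$, and any other element parallel to $d$ in $H/C'$ would be a loop of $H \ba d/C$. So $C'$ is as required.

Otherwise, $d$ is parallel in $H/C$ to an element $x$, which is unique as $H \ba d/C$ is simple. The unique circuit in $C \cup \{d,x\}$ contains some $c \in C$. Let $C'=C-c$. If $d \in \cl(C' \cup y)$ with $y \neq d$, then $y$ is parallel to $d$ in $H/C$, so $y=x$, contrary to the uniqueness of the circuit. Again $C'$ is as required.
\end{proof}

\section{Reducing to ears}
\label{secears}

In this paper, a \emph{fan} is a sequence $F=(x_0,x_1,\dotsc,x_{m+1})$ of distinct elements, with $m \ge 2$, such that the sets $\{x_{i-1},x_i,x_{i+1}\}$ for $i \in [m]$ alternate between triangles and triads, starting with either. We call these sets the triangles and triads \emph{of $F$}. The \emph{ends} of $F$ are $x_0$ and $x_{m+1}$, and the other elements form its \emph{interior}. Each interior element is in both a triangle and a triad of $F$.

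Let $N \preceq H$. An \emph{$N$-ear} of $H$ is a fan whose ends are in $E(N)$ and whose interior avoids $E(N)$. We say $H$ is an \emph{ear extension} of $N$ if $E(H)-E(N)$ is the disjoint union of the interiors of some $N$-ears. This is akin to the fan-extensions of Chun, Chun, Mayhew, and van Zwam~\cite{fanext}.

Finally, for $K \preceq M$, a \emph{host for $K$ in $M$} is a pair $(G,W)$, where $G$ is a $3$-connected minor of $M$ having $K$ as a spanning restriction, $W \subseteq E(G)$, and every cocircuit of $G$ that avoids $W$ is a cocircuit of $M$.

The goal of this section is the next theorem.

\begin{theorem}
\label{reduction}
Let $M$ be $3$-connected with $N \preceq M$, and suppose that $\delta_N(M),\delta^*_N(M) \le p$. Then there are $3$-connected matroids $N'$ and $K$ with $N \preceq N' \preceq K \preceq M$ such that
\begin{enumerate}
\item $K$ is an ear extension of $N'$;
\item $|E(M)-E(K)| \le 10p$ and $|E(N')-E(N)| \le 204p$;
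\item $K$ has a host $(G,W)$ in $M$ with $\delta_{N'}(G) \le 7p$, $|E(G)-E(K)| \le 7p$, and $|W| \le p$; and
\item $K^*$ has a host $(G',W')$ in $M^*$ with $\delta_{(N')^*}(G') \le 15p$, $|E(G')-E(K)| \le 3p$, and $|W'| \le 3p$.
\end{enumerate}
\end{theorem}

\subsection*{Lemmas on ears}

\begin{lemma}
\label{ears}
Let $N \preceq H$, and let $F=(x_0,\dotsc,x_{m+1})$ be an $N$-ear of $H$.
\begin{enumerate}
\item For $j \ge 2$, the element $x_j$ is not in both the closure and the coclosure of $\{x_0,\dotsc,x_{j-1}\}$.
\item If $N \preceq H' \preceq H$ and $F \subseteq E(H')$, then $F$ is an $N$-ear of $H'$, with the same triangles and triads.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $x_j$ with $j \ge 2$ is in the closure or coclosure of its predecessors. So if (i) fails, then $\lambda_H(F) \le 1$. But $\lambda_H(F) \ge \lambda_N(\{x_0,x_{m+1}\})=2$.

In $H'$, each triangle of $F$ is a union of circuits, and each triad of $F$ is a union of cocircuits. As the ends are in $E(N)$, no element of $F$ is a loop of $H'$. So if a triangle $T$ of $F$ is not a circuit of $H'$, then its elements are mutually parallel. Some triad of $F$ contains exactly two elements of $T$, so some cocircuit of $H'$ meets $T$ without containing it. This contradicts orthogonality, and (ii) follows by duality.
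\end{proof}

\begin{lemma}
\label{earconn}
Every ear extension $H$ of $N$ is $3$-connected.
\end{lemma}

\begin{proof}
First suppose that there is just one ear $F$. Clearly $H$ has no loops. A parallel pair of $H$ meets the interior of $F$ and so, by orthogonality, lies in a triad of $F$. After reversing $F$ if necessary, the pair includes the last element of this triad, contrary to Lemma~\ref{ears}(i). Thus $H$ is simple and, dually, cosimple. Let $(A,B)$ be a $2$-separation, where $A$ contains two of the first three elements of $F$. By repeated use of Lemma~\ref{move}, we may assume that $F \subseteq A$. Then $(A \cap E(N),B)$ is a $2$-separation of $N$; a contradiction.

In general, write $N=H/C\ba D$, let $I$ be the interior of one of the ears, and put $N_1=H/(C-I)\ba(D-I)$. By Lemma~\ref{ears}(ii) and the first paragraph, $N_1$ is $3$-connected. As $H$ is an ear extension of $N_1$ with fewer ears, the lemma follows by induction.
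\end{proof}

The proof of the next lemma combines Truemper's theorem with the familiar argument for removing an end of a maximal fan (see Oxley and Wu~\cite{ow}).

\begin{lemma}
\label{noremovable}
Let $K$ be $3$-connected with $N \preceq K$. If $K$ has no $N$-removable elements, then $K$ is an ear extension of $N$.
\end{lemma}

\begin{proof}
We use induction on $|E(K)-E(N)|$, and may assume that $K \neq N$.

\begin{sublemma}
\label{somefan}
$K$ has a fan whose interior avoids $E(N)$.
\end{sublemma}

\begin{slproof}
Let $K_1$ be a largest $3$-connected proper minor of $K$ with $N \preceq K_1$. Write $K_1=K/C\ba D$ with $C$ independent and $D$ coindependent. By Theorem~\ref{truemper}, $|C|+|D| \le 3$. Since no element is $N$-removable, $C$ and $D$ are both non-empty. By duality, we may assume that $C=\{c\}$.

For each $d \in D$, the matroid $K/c\ba(D-d)$ is not $3$-connected. So, by Lemma~\ref{spanning}, $K$ has a triangle $\{c,d,z_d\}$ with $z_d \in E(K_1)$. Similarly, in $K \ba D$, the element $c$ is a coloop or is in series with some $w \in E(K_1)$.

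If $D=\{d\}$, then $\{c,d,w\}$ is a triad, as $K$ is cosimple. A $3$-connected matroid with at least five elements has no set that is both a triangle and a triad. So $w \neq z_d$, and $(z_d,c,d,w)$ is the required fan.

Now let $D=\{d,d'\}$. If $z_d=z_{d'}$, then $d$ is on a line with at least four points, so $K \ba d$ is $3$-connected; a contradiction. So $z_d \neq z_{d'}$. If $c$ is a coloop of $K \ba D$, then $(z_d,d,c,d',z_{d'})$ is the required fan. Otherwise, we may assume that $w \neq z_d$. By orthogonality, $\{c,d,w\}$ is a triad of $K \ba d'$. Then $K \ba d'$ is an ear extension of $K_1$ with the single ear $(z_d,c,d,w)$. By Lemma~\ref{earconn}, $d'$ is $N$-removable; a contradiction.
\end{slproof}

Let $F=(x_0,\dotsc,x_{m+1})$ be a longest fan whose interior $I$ avoids $E(N)$.

\begin{sublemma}
$F$ is an $N$-ear.
\end{sublemma}

\begin{slproof}
Otherwise we may assume, by reversal and duality, that $x_0 \notin E(N)$ and that $\{x_0,x_1,x_2\}$ is a triangle. By Lemma~\ref{retain}(ii), $N \preceq K \ba x_0$, so $K \ba x_0$ is not $3$-connected. If $x_0$ is in no triad, then Lemma~\ref{move} gives a $2$-separation $(A,B)$ of $K \ba x_0$ with $\{x_1,x_2,x_3\} \subseteq A$, and $(A \cup x_0,B)$ is a $2$-separation of $K$. So $x_0$ is in a triad $T^*$.

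If $T^* \subseteq F$, then $\lambda(F)=\lambda(F-x_0)-1 \le 1$, although at least three elements of $N$ lie outside $F$. So, by orthogonality, $T^*=\{y,x_0,x_i\}$ with $y \notin F$ and $i \in \{1,2\}$. If $i=2$, then $m=2$, for otherwise the triangle $\{x_2,x_3,x_4\}$ meets $T^*$ in one element. In that case we may interchange $x_1$ and $x_2$. Thus we may assume that $i=1$, and then $(y,x_0,\dotsc,x_{m+1})$ contradicts the choice of $F$.
\end{slproof}

Write $N=K/C\ba D$, and let $N_1=K/(C-I)\ba(D-I)$. By Lemmas~\ref{ears}(ii) and~\ref{earconn}, $N_1$ is $3$-connected. No element of $K$ is $N_1$-removable, so $K$ is an ear extension of $N_1$ by induction. An end $y$ of an $N_1$-ear lies in a triangle or triad that meets $E(N_1)$ only in $y$. Each element of $I$ lies in a triangle and a triad contained in $E(N_1)$, so $y \notin I$ by orthogonality. Hence every $N_1$-ear is an $N$-ear, and the lemma follows.
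\end{proof}

\subsection*{Eliminating the removable elements}

\begin{proof}[Proof of Theorem~\ref{reduction}]
Deletion and contraction sets are taken with respect to $N$. Let $D_1$ be a maximal deletion set of $M$, and put $M_1=M \ba D_1$. Let $C$ be a maximal contraction set of $M_1$, and put $M_2=M_1/C$. Then $\Del(M_1)=\Con(M_2)=\emptyset$. By Lemma~\ref{stable} and its dual,
\[|D_1| \le p, \qquad |C| \le \delta^*_N(M_1) \le 3p, \qquad \delta_N(M_2) \le 2|C| \le 6p.\]

A \emph{long line} is a rank-$2$ flat with at least three elements. Call an element of a simple matroid \emph{tame} if it is on at most three long lines. By orthogonality, each element of a cocircuit of size at most four is tame. Starting from $H=M_2$, repeatedly replace $H$ by $H \ba e$ for some $e \in \Del(H)$ that is tame in $H$, until there is no such element. Let $K=M_2 \ba D_2$ be the result. Then $D_2$ is a deletion set of $M_2$, so $|D_2| \le 6p$ and $|E(M)-E(K)| \le 10p$.

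\begin{sublemma}
\label{fewcon}
$|\Con(K)| \le 36p$.
\end{sublemma}

\begin{slproof}
Consider a step from $H$ to $H \ba e$, and let $f \in \Con(H \ba e)-\Con(H)$. By Lemma~\ref{spanning}, $H/f$ is not simple. Since $H \ba e/f$ is simple, $e$ and $f$ span a line of $H$ with exactly three elements. As $e$ is tame, there are at most six choices for $f$. So $|\Con(K)| \le 6|D_2|$.
\end{slproof}

\begin{sublemma}
\label{fewdel}
$|\Del(K)| \le 15p$.
\end{sublemma}

\begin{slproof}
Let $e \in \Del(K)$. Then $e$ is not tame in $K$. Also, $e \in \Del(M_2)$, so $M_1 \ba e/C$ is $3$-connected, whereas $M_1 \ba e$ is not. By the dual of Lemma~\ref{spanning}, $e$ is in a triad $T_e$ of $M_1$. As $M_2 \ba e$ is cosimple, $T_e$ meets $C$. For $i \in \{1,2\}$, let $R_i$ be the set of $e \in \Del(K)$ with $|T_e \cap C|=i$.

Suppose that, for some $c \in C$, three elements $e$ of $R_1$ have $c \in T_e$. Among them are $e$ and $e'$ with $e \notin T_{e'}$. By strong cocircuit elimination, $e$ is in a cocircuit of $M_1$ contained in $(T_e \cup T_{e'})-c$. This is a cocircuit of $M_2$ of size at most four. So $e$ is in a cocircuit of $K$ of size at most four, and is tame in $K$; a contradiction. Hence $|R_1| \le 2|C|$.

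Since $R_2 \subseteq \cocl_{M_1}(C)$, we have $r^*_K(R_2) \le |C|$. Each element of $R_2$ is in a triangle of $K$, as it is not tame. Take a minimal family of triangles of $K$ covering $R_2$, and from each of them choose an element of $R_2$ that is in none of the others. The set of chosen elements is spanned by its complement, so it is coindependent in $K$. It has size at least $|R_2|/3$, and so $|R_2| \le 3|C|$. Thus $|\Del(K)| \le 5|C|$.
\end{slproof}

By \ref{fewcon} and \ref{fewdel}, $K$ has at most $51p$ elements that are $N$-removable. Applying Theorem~\ref{bc} once for each, we obtain a $3$-connected matroid $N'$ that contains them all, with $N \preceq N' \preceq K$ and $|E(N')-E(N)| \le 204p$. No element of $K$ is $N'$-removable, so (i) holds by Lemma~\ref{noremovable}. We have also proved (ii).

For (iii), let $G$ be a simplification of $M/C$ that contains $E(M_2)$. Then $G=M/C\ba D_3$ for some $D_3 \subseteq D_1$. As $K$ is a spanning restriction of $G$, Lemma~\ref{spanning} shows that $G$ is $3$-connected. Let $W$ be the set of elements of $G$ that are parallel in $M/C$ to an element of $D_3$. A cocircuit of $G$ that avoids $W$ is a cocircuit of $M/C$, and hence of $M$. Clearly $|W| \le p$ and $|E(G)-E(K)| \le 7p$. Since $C$ is a contraction set of $M \ba D_3$, Lemma~\ref{stable} gives
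\[\delta_{N'}(G) \le \delta_N(G) \le \delta_N(M \ba D_3)+2|C| \le 7p.\]

For (iv), let $G'$ be a simplification of $M^*/(D_1 \cup D_2)$ that contains $E(K)$, obtained by deleting $C_3 \subseteq C$. In the same way, we get a host $(G',W')$ for $K^*$ in $M^*$ with $|W'| \le 3p$ and $|E(G')-E(K)| \le 3p$. Now $(G')^*=M_1/C_3\ba D_2$, and $D_2$ is a deletion set of $M_1/C_3$. So
\[\delta_{(N')^*}(G') \le \delta^*_N(M_1/C_3\ba D_2) \le \delta^*_N(M_1/C_3)+2|D_2| \le 15p. \qedhere\]
\end{proof}

\section{The short ears}
\label{secshort}

We fix the following setting for this section and the next. The matroid $M$ is $3$-connected, $K \preceq M$ is an ear extension of $N$, and $(G,W)$ is a host for $K$ in $M$. Put $\delta=\delta_N(G)$ and $s=|E(G)-E(K)|$. Fix a family of $N$-ears of $K$ whose interiors partition $E(K)-E(N)$; the word \emph{ear} now refers to a member of this family. An ear is \emph{short} if it has four elements, and \emph{long} otherwise.

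Index the short ears. The $i$th has interior $L_i$, which we call a \emph{leg}, a triangle $L_i \cup a_i$, and a triad $L_i \cup w_i$, where $a_i,w_i \in E(N)$. By orthogonality, $a_i \neq w_j$ for all $i$ and $j$. Write $L_i \sim L_j$ if $i=j$ or $L_i \cup L_j$ is a cocircuit of $M$.

\begin{theorem}
\label{short}
The relation $\sim$ is an equivalence relation. At most $\delta+s+|W|$ of its classes contain a leg $L_i$ such that $L_i \cup w_i$ is not a triad of $M$.
\end{theorem}

Write $N=K/C\ba D$. As $a_i$ is not a loop of $N$ and $w_i$ is not a coloop of $N$, we can write $L_i=\{b_i,c_i\}$ with $b_i \in D$ and $c_i \in C$. For a set $J$ of indices, let
\[b_J=\{b_i : i \in J\}, \qquad c_J=\{c_i : i \in J\}, \qquad K_J=K \ba b_J/c_J.\]
By Lemmas~\ref{ears}(ii) and~\ref{earconn}, $K_J$ is a $3$-connected ear extension of $N$. The triangles $L_i \cup a_i$ show that $b_J$ is coindependent in $K$.

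For $i \in J$, the set $\{c_i,w_i\}$ is a series pair of $K \ba b_J$. So $K \ba b_J$ is a series extension of $K_J$, whose series classes are the sets $\{w\} \cup \{c_i : i \in J,\ w_i=w\}$ for $w \in E(K_J)$. In particular, $K \ba b_J$ is connected, the union of any two of its series classes is independent, and each of its $2$-separations has a side contained in a series class.

\begin{lemma}
\label{shortkey}
Let $J_0$ be a set of indices such that $G$ has no cocircuit of the form $L_i \cup w_i$ or $L_i \cup L_j$ with $i,j \in J_0$. Then $|J_0| \le \delta+s$.
\end{lemma}

\begin{proof}
Let $d \in E(G)-E(K)$. At most one series class $S$ of $K \ba b_{J_0}$ spans $d$ in $G$, since the union of two such classes is independent. If $S$ exists, then the unique circuit in $S \cup d$ has at least three elements, so it contains $c_i$ for some $i \in J_0$. Discard one such index $i$. Doing this for every $d$ leaves a set $J$ with $|J| \ge |J_0|-s$.

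Let $H=G \ba b_J$ and $H_0=K \ba b_J$, so $H_0$ is a spanning restriction of $H$. Each series class of $H_0$ with at least two elements is contained in a series class of $K \ba b_{J_0}$ and avoids $c_{J_0-J}$. Therefore no series class of $H_0$ spans an element of $E(G)-E(K)$. It suffices to prove that $H$ is $3$-connected, for then $b_J$ is a deletion set of $G$.

\begin{sublemma}
\label{shortcosimple}
$H$ is cosimple.
\end{sublemma}

\begin{slproof}
Let $Q$ be a cocircuit of $G$ such that $Q-b_J$ is a cocircuit of $H$ of size at most two. As $H_0$ is spanning and has no coloops, $Q-b_J$ is a series pair of $H_0$. So it is $\{c_i,w_i\}$ or $\{c_i,c_j\}$ for some $i,j \in J$. For each $l \in J$, we have $a_l \notin Q$, so orthogonality gives that $b_l \in Q$ if and only if $c_l \in Q$. Thus $Q$ is $L_i \cup w_i$ or $L_i \cup L_j$; a contradiction.
\end{slproof}

Suppose that $(A,B)$ is a $2$-separation of $H$, and let $(A_0,B_0)$ be the induced partition of $E(H_0)$. Since $H$ is simple, $A$ and $B$ have rank at least two, so neither is spanning. Thus $A_0$ and $B_0$ each contain a cocircuit of $H_0$, and $(A_0,B_0)$ is a $2$-separation of $H_0$. We may assume that $A_0$ is contained in a series class. As $H_0$ is connected,
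\[r(H)+1 \le r(A_0)+r(B_0) \le r(A)+r(B) \le r(H)+1.\]
Hence $A \subseteq \cl(A_0)$, and so $A=A_0$. Now $A$ is independent, so $r^*_H(A)=\lambda_H(A) \le 1$, contrary to \ref{shortcosimple}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{short}]
A cocircuit of $M$ or $G$ that is contained in a union of legs is a union of cocircuits of $K$. By orthogonality with the triangles $L_i \cup a_i$, it is itself a union of legs, and it includes at least two legs since $M$ and $G$ are cosimple. Eliminating $b_j$ between cocircuits $L_i \cup L_j$ and $L_j \cup L_l$ now shows that $\sim$ is transitive.

From each class that has one, choose a leg $L_i$ such that $L_i \cup w_i$ is not a triad of $M$. Discard the chosen legs that meet $W$; there are at most $|W-E(N)|$ of them. By the definition of a host, the union of two remaining legs is not a cocircuit of $G$.

Next, discard each remaining leg $L_i$ for which $L_i \cup w_i$ is a cocircuit of $G$. For such a leg, $w_i \in W \cap E(N)$. If two such legs had $w_i=w_j$, then eliminating this element would show that $L_i \cup L_j$ is a cocircuit of $G$. So we have discarded at most $|W|$ legs in all, and Lemma~\ref{shortkey} applies to the rest.
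\end{proof}

\section{The long ears}
\label{seclong}

We keep the setting of Section~\ref{secshort}. A triangle or triad of an ear is \emph{inner} if it is contained in the interior. Each interior element of a long ear is in an inner triangle or an inner triad.

\begin{theorem}
\label{long}
There is a set $Z$ with $|Z| \le 17\delta+11|W|$, and a family of at most $2\delta+|W|$ coechidnas of $M$, such that
\begin{enumerate}
\item each inner triad not contained in $Z$ is a triad of $M$, and has an element $e$ with $N \preceq M \ba e$; and
\item each interior element of a long ear is in $Z$, is in a triad of $M$, or is covered by one of the coechidnas.
\end{enumerate}
\end{theorem}

Ears with five elements need a separate observation.

\begin{lemma}
\label{five}
Let $N \preceq H$, and let $(x_0,\dotsc,x_4)$ be an $N$-ear of $H$ with interior $I$. Then $N \preceq H \ba e$ for each $e \in I$.
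\end{lemma}

\begin{proof}
Suppose that $I$ is a triad. The ear has rank at most three, and any two elements of $I$ are independent, using Lemma~\ref{ears}(i) for $\{x_1,x_3\}$. As $\{x_0,x_4\}$ is independent in $N$, at most one element of $I$ is contracted to obtain $N$. Deleting two elements of $I$ makes the third a coloop, so $N \preceq H \ba I$. Dually, if $I$ is a triangle, then $N \preceq H/I=H/(I-e)\ba e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{long}]
In a long ear $(x_0,\dotsc,x_{m+1})$, the \emph{distance} between $x_i$ and $x_j$ is $|i-j|$. Interior elements of different ears are at infinite distance. Choose a set $X$ of interior elements of long ears that is maximal subject to the following:
\begin{enumerate}[label=\rm(\alph*)]
\item distinct elements of $X$ are at distance at least three,
\item $N \preceq K \ba X$, and
\item $G \ba X$ is $3$-connected.
\end{enumerate}
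For each $x \in X$, fix a triangle $T_x$ of the ear of $x$ with $x \in T_x$. By (a), $T_x \cap X=\{x\}$. So $X$ is coindependent in $G$, and hence $|X| \le \delta$. Let
\[Y=W \cup \bigcup_{x \in X}(T_x-x),\]
so $|Y| \le 2\delta+|W|$. Call an interior element of a long ear \emph{marked} if it is in $X \cup W$. An interior element at distance at least three from every marked element is not in $Y$.

Let $Z$ consist of the interior elements of long ears that either are within distance five of a marked element, or are within distance three of an end in an ear that meets $X$. Then $|Z| \le 11(|X|+|W|)+6|X| \le 17\delta+11|W|$.

\begin{sublemma}
\label{lift}
Every cocircuit of $G \ba X$ that avoids $Y$ is a cocircuit of $M$.
\end{sublemma}

\begin{slproof}
Such a cocircuit is $Q-X$ for a cocircuit $Q$ of $G$. If $x \in Q \cap X$, then $Q \cap T_x=\{x\}$, contrary to orthogonality. So $Q$ avoids $X \cup W$, and is a cocircuit of $M$.
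\end{slproof}

Let $T$ be a triangle of a long ear with $m$ interior elements. If $m=3$, the \emph{pivots} of $T$ are the interior elements in $T$. If $m \ge 4$ and $T$ is inner, the \emph{pivots} of $T$ are its first and last elements. Other triangles have no pivots.

\begin{sublemma}
\label{pivot}
Let $e$ be a pivot of $T$ at distance at least five from every element of $X$. Then $N \preceq K \ba e$, and $G \ba X$ has a triad containing $e$ and exactly one other element of $T$.
\end{sublemma}

\begin{slproof}
There is a second pivot $e'$ of $T$, and both $X \cup e$ and $X \cup e'$ satisfy (a). If $m=3$, the ear avoids $X$, so both sets satisfy (b) by Lemmas~\ref{ears}(ii) and~\ref{five}. If $m \ge 4$, the two triads of the ear that neighbour $T$ avoid $X$, so they are unions of cocircuits of $K \ba X$. Then both sets satisfy (b) by Lemma~\ref{retain}(ii). By the maximality of $X$, neither $G \ba X \ba e$ nor $G \ba X \ba e'$ is $3$-connected. Now apply Tutte's Triangle Lemma.
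\end{slproof}

\begin{sublemma}
Statement {\rm(i)} holds.
\end{sublemma}

\begin{slproof}
Let $T^*=\{x_{j-1},x_j,x_{j+1}\}$ be an inner triad of an ear $F$, with $T^* \nsubseteq Z$. Then $x_j$ is at distance at least five from every marked element, and it is a pivot of at least one of the triangles $\{x_{j-2},x_{j-1},x_j\}$ and $\{x_j,x_{j+1},x_{j+2}\}$. By \ref{pivot}, $N \preceq M \ba x_j$, and $x_j$ is in a triad $Q$ of $G \ba X$. By orthogonality, $Q$ consists of $x_j$, one of $x_{j-2}$ and $x_{j-1}$, and one of $x_{j+1}$ and $x_{j+2}$.

If $F$ avoids $X$, let $H=K \ba X$. If $F$ meets $X$, let $H=K$. In the latter case, the definition of $Z$ shows that $x_{j-2}$ and $x_{j+2}$ are interior, so $Q$ avoids $Y$, and $Q$ is a cocircuit of $M$ by \ref{lift}. In both cases, therefore, $F$ is an $N$-ear of $H$ and $Q$ is a union of cocircuits of $H$. By Lemma~\ref{ears}(i), applied to $F$ and its reversal, $Q$ contains neither $x_{j+2}$ nor $x_{j-2}$. So $Q=T^*$. As $T^*$ avoids $Y$, it is a triad of $M$ by \ref{lift}.
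\end{slproof}

It remains to prove (ii). Let $e \notin Z$ be an interior element of a long ear that is in no triad of $M$. By (i), $e$ is in no inner triad, so $e$ is a pivot of an inner triangle $T$. This triangle avoids $X \cup Y$. By \ref{pivot}, $G \ba X$ has a triad $P_e \cup y_e$, where $P_e$ is a $2$-element subset of $T$ containing $e$. By \ref{lift}, $y_e \in Y$. So it suffices to show, for each $y \in Y$, that the pairs $P_e$ with $y_e=y$ form a coechidna of $M$.

In $G \ba X$, no triangle meets a $4$-element set of corank two. Indeed, every $3$-element subset of such a set is a triad, so orthogonality would force the triangle to be a triad. Let $P$ and $P'$ be distinct pairs associated with $y$. If they meet, then $P \cup P' \cup y$ is a $4$-element set of corank two that meets a triangle. So they are disjoint. Eliminating $y$ gives a cocircuit $Q \subseteq P \cup P'$ of $G \ba X$. If $|Q|=3$, then $Q$ contains $P$ or $P'$, and $Q \cup y$ gives the same contradiction. Hence $Q=P \cup P'$, and this is a cocircuit of $M$ by \ref{lift}.
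\end{proof}

\section{Conclusion}
\label{secend}

We now assemble Theorems~\ref{reduction}, \ref{short}, and~\ref{long}, first with no assumption on triangles and triads.

\begin{theorem}
\label{general}
Let $k \ge 2$, and let $N$ be a $3$-connected minor of a $3$-connected matroid $M$, with $|E(N)| \ge 4$. Then either
\begin{enumerate}
\item $M$ has an $N$-detachable set of size $k$; or
\item there are at most $54(k-1)$ echidnas and at most $54(k-1)$ coechidnas of $M$ such that, with at most $632(k-1)$ exceptions, each element of $E(M)-E(N)$
\begin{enumerate}[label=\rm(\alph*)]
\item is in a triangle or is covered by one of these echidnas, and
\item is in a triad or is covered by one of these coechidnas.
\end{enumerate}
\end{enumerate}
Conversely, if {\rm(ii)} holds, then every $N$-detachable set has size at most $740(k-1)$.
\end{theorem}

\begin{proof}
Let $p=k-1$, and suppose that (i) fails. Take $N'$, $K$, and the two hosts from Theorem~\ref{reduction}, and fix a family of $N'$-ears whose interiors partition $E(K)-E(N')$. Apply Theorems~\ref{short} and~\ref{long} with $N'$ in the role of $N$. The first gives at most $15p$ coechidnas for the short ears. The second gives at most $15p$ coechidnas for the long ears, and a set $Z$ with $|Z| \le 130p$. In the dual, the two theorems give at most $21p$ and $33p$ echidnas respectively, and a set $Z'$ with $|Z'| \le 288p$.

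Each element of $E(K)-E(N')$ outside $Z \cup Z'$ satisfies (a) and (b). At most $(10+204+130+288)p=632p$ elements of $E(M)-E(N)$ remain, so (ii) holds.

For the converse, a deletion set meets no triad, and it contains at most two elements covered by any one coechidna. So it has size at most $632p+2\cdot 54p=740p$. The same holds for contraction sets, by duality.
\end{proof}

\begin{theorem}
\label{main}
Let $k \ge 2$, and let $N$ be a $3$-connected minor of a $3$-connected matroid $M$, with $|E(N)| \ge 4$. Suppose that $M$ is weakly $N$-grounded. Then either
\begin{enumerate}
\item $M$ has an $N$-detachable set of size $k$; or
\item $M$ has a spike array, with at most $k-1$ rows and at most $k-1$ columns, whose legs avoid $E(N)$ and cover all but at most $850(k-1)$ elements of $E(M)-E(N)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that (i) fails. We keep the notation of the previous proof, and that of Section~\ref{secshort} for the short $N'$-ears. Since $M$ is weakly $N$-grounded, Theorem~\ref{long}(i) and its dual show that every inner triad is contained in $Z$ and every inner triangle is contained in $Z'$. So $Z \cup Z'$ contains the interior of every long ear, and the legs $L_i$ cover all but at most $632p$ elements of $E(M)-E(N)$.

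As $N \preceq M \ba b_i$, no set $L_i \cup w_i$ is a triad of $M$. By Theorem~\ref{short}, $\sim$ has at most $15p$ classes; take these as columns. Dually, we obtain at most $21p$ rows. While some row or column has at most three legs, discard that row or column and all its legs. This uncovers at most $6\cdot 36p=216p$ elements. We are left with a spike array that covers all but at most $848p$ elements of $E(M)-E(N)$, in which every row and column has at least four legs. By duality, it suffices to show that this array has at most $p$ columns.

Form a bipartite multigraph on the rows and columns, with an edge for each leg. Orient it so that the in-degree and out-degree of each vertex differ by at most one; both are then at least two. Choose one edge directed out of each column, and let $J$ index the chosen legs. Each row and each column has at least two unchosen legs. For $i \in J$, the element $b_i$ is spanned by $c_i$ and an unchosen leg in its row, so $b_J$ is coindependent in $M$. Let $H=M \ba b_J$, and note that $N \preceq K_J \preceq H$.

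\begin{sublemma}
\label{last}
$H$ is $3$-connected.
\end{sublemma}

\begin{slproof}
Suppose not. Since $K_J$ is $3$-connected, $H$ has a $1$- or $2$-separation $(A,B)$ with $|A \cap E(K_J)| \le 1$. Choose one with $A$ minimal. The unchosen legs lie in $E(K_J)$, so each row and each column has an unchosen leg contained in $B$.

If $c_J \subseteq B$, then $b_J \subseteq \cl_M(B)$, and $(A,B \cup b_J)$ is a $1$- or $2$-separation of $M$. So $c_i \in A$ for some $i \in J$. The column of $L_i$ shows that $c_i \in \cocl_H(B)$, so $\lambda_H(A-c_i) \le \lambda_H(A)$. By minimality, $|A| \le 2$. Then $A$ is independent and $\lambda_H(A)<|A|$, so $A$ contains a cocircuit of $H$. By minimality again, $A$ is a cocircuit of $H$.

Let $Q$ be a cocircuit of $M$ with $Q-b_J=A$. For each $l \in J$, the row of $L_l$ has another leg that avoids $Q$. By orthogonality, $b_l \in Q$ if and only if $c_l \in Q$. So either $Q=L_i \cup L_j$ for some $j \in J-i$, or $Q=A \cup b_i$. In the first case, two chosen legs are in the same column. In the second, $Q$ is a triad containing $b_i$, although $M$ is weakly $N$-grounded. Both are contradictory.
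\end{slproof}

By \ref{last}, $b_J$ is a deletion set of $M$. So the number of columns is $|J| \le p$.
\end{proof}

\begin{corollary}
\label{quadratic}
Let $k \ge 2$, and let $N$ be a $3$-connected minor of a $3$-connected matroid $M$, with $|E(N)| \ge 4$ and $n=|E(M)|-|E(N)|$. Suppose that $M$ has no $N$-detachable set of size $k$.
\begin{enumerate}
\item If $M$ is weakly $N$-grounded and has no spike-like $3$-separator, then $n \le 4(k-1)^2+850(k-1)$.
\item If $M$ is $4$-connected, then $n \le 2(k-1)^2+850(k-1)$.
\end{enumerate}
For each $k \ge 6$, there are examples with $n \ge 4(k-1)^2-6$ in {\rm(i)}, and with $n \ge 2(k-1)^2-6$ in {\rm(ii)}.
\end{corollary}

\begin{proof}
In (ii), we may assume that $|E(M)| \ge 6$, so $M$ has no triangles or triads. Thus Theorem~\ref{main} gives a spike array in both cases. Let $P$ be the union of $t \ge 2$ legs that share a row and a column. Then $r(P),r^*(P) \le t+1$, so $\lambda(P) \le 2$. As $P$ avoids $E(N)$, it is one side of a $3$-separation, and $\lambda(P)=2$. So a row and a column share at most two legs in (i), and at most one leg in (ii). The bounds follow.

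For the examples, take $M=M_{k-1,2}$ and $M=M_{k-1,1}$ from Lemma~\ref{example}. Let $N$ be a minor isomorphic to $U_{2,4}$ or $M(K_4)$; every $3$-connected matroid with at least four elements has one \cite{oxbook}. A deletion set has at most one element in each column, and a contraction set has at most one in each row. So there is no $N$-detachable set of size $k$. Finally, $M_{k-1,2}$ has no triangles or triads, and its $4$-element sets that are both circuits and cocircuits are pairwise disjoint. Hence it is weakly $N$-grounded and has no spike-like $3$-separator.
\end{proof}

In particular, a $4$-connected matroid with $n$ more elements than $N$ has an $N$-detachable set of size at least $\sqrt{n/2}-213$, and only the additive constant can be improved.

The bound on the number of rows and columns in Theorem~\ref{main} is also sharp for $k \ge 6$. By Lemma~\ref{example}(ii), an echidna of $M_{k-1,\ell}$ with at least two legs covers elements from only one row of the defining array. So a spike array of this matroid with fewer than $k-1$ rows leaves uncovered a number of elements that grows without bound with $\ell$. The same applies to columns.

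\end{document}
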